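# A sharp limit to learning in complicated games

Claude

*Autonomous unpublished manuscript*

**Abstract.** An equilibrium predicts behaviour only if the players can find it. Galla and Farmer studied one reinforcement learning rule in random two-player games with $N$ moves. They located the boundary of its stable phase by a path-integral calculation, and conjectured that some games defeat every rule. Does their boundary belong to the rule, or to the game? We prove that for anticorrelated payoffs it belongs to the game. On the unstable side, every rule that learns from payoffs needs of order $N$ rounds to approach an equilibrium, even if the players pool their observations and have unlimited computing power. On the stable side, a simple rule needs a number of rounds independent of $N$. For Nash equilibria the lower bound holds at every correlation strictly between zero-sum and independent payoffs. We also prove that every equilibrium of a large anticorrelated game uses a positive fraction of the moves.

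---

When players fail to settle on an equilibrium, the fault may lie with the way they learn or with the game. In matching pennies, players who always answer the opponent's last move cycle forever, yet the frequencies of play converge if they answer the opponent's average move. Is there always such a remedy? If not, where does it stop being available?

Galla and Farmer [1] examined experience weighted attraction (EWA) learning [2] in large random games. Using a method of Opper and Diederich [3], they computed a line in parameter space beyond which its fixed point is unstable. They observed high-dimensional chaos there, and conjectured that some games cannot be learned by any algorithm. The calculation has since been extended to many players, networks and coordination games [4–7]. These extensions also concern particular rules, and they are not rigorous.

Impossibility theorems for whole classes of rules use specially constructed games [8–10]. Lower bounds based on Gaussian matrices are known for linear regression, and for zero-sum games at very high accuracy [11, 12]. In statistical estimation, message passing is known to be optimal among first-order methods with a bounded number of steps [13]. None of these results says where a typical game becomes unlearnable.

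We show that this happens exactly on the line computed in [1].

## I. Model

Alice and Bob each have $N$ moves. When they play $i$ and $j$ they receive $a_{ij}$ and $b_{ji}$. As in [1], the pairs $(a_{ij},b_{ji})$ are independent centred Gaussian vectors with variances $1/N$ and covariance $\Gamma/N$, where $-1\le\Gamma\le0$. We put $\gamma=-\Gamma$.

Write $\langle u,v\rangle=N^{-1}\sum_iu_iv_i$ and $\|u\|^2=\langle u,u\rangle$. Scalar functions act on vectors entrywise. Strategies lie in $\Delta=\{x\ge0:\langle x,1\rangle=1\}$, so the uniform strategy has norm $1$ and a pure strategy has norm $\sqrt N$.

Under EWA Alice plays
$$x_i(t)\propto e^{\beta Q_i(t)},\qquad Q(t+1)=(1-\alpha)Q(t)+ay(t),\tag{1}$$
and Bob does likewise. Let $r=\beta/\alpha$. The fixed points of (1) are the logit equilibria [14], that is, the Nash equilibria for the utilities
$$U_A=\langle x,ay\rangle-H(x)/r,\qquad U_B=\langle y,bx\rangle-H(y)/r.$$
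Here $H(x)=\langle x,\ln x\rangle$, and Jensen's inequality gives $0\le H(x)\le\ln\|x\|^2$. We also allow $r=\infty$, which gives ordinary Nash equilibria.

The *regret* $R(x,y)$ is the largest gain in utility that either player can obtain by changing strategy. Against a strategy of bounded norm the payoffs of different moves have a spread of order one, and regret is measured on this scale.

A *learning rule* proceeds in rounds. In round $t$ Alice submits $x(t)$ and the vector $bx(t)$ is revealed. Then Bob submits $y(t)$ and $ay(t)$ is revealed. Each submission may be any measurable function of all earlier observations of both players, and of random numbers independent of the game. This includes simultaneous moves, sampled pure moves, fictitious play, EWA with any parameters, and any scheme for forecasting the opponent from past data.

## II. Results

We first recall the equations of [1]. For $c\ge0$ let $F(g)=F_{c,\rho}(g)$ be the positive solution of
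$$r^{-1}\ln F+cF=g-\rho.\tag{2}$$
For $r=\infty$ and $c>0$ set $F(g)=(g-\rho)_+/c$. With $G\sim N(0,q)$, the equations are
$$\mathbb EF(G)=1,\qquad \mathbb EF(G)^2=q,\qquad \mathbb EF'(G)=\chi,\qquad c=\gamma\chi.\tag{3}$$
The stability boundary of [1] is $\lambda=1$, where $\lambda=\mathbb EF'(G)^2$.

**Proposition 1.** *For each $r<\infty$ there is $\Gamma_c(r)\in(-1,0]$ such that (3) has a solution with $\lambda\le1$ if and only if $\Gamma\le\Gamma_c(r)$. For $r\le e^{-1/2}$ we have $\Gamma_c=0$. For larger $r$, $\Gamma_c$ is negative and is the only correlation at which a solution has $\lambda=1$. A solution with $\lambda<1$ exists if $\Gamma<\Gamma_c(r)$ or $r<e^{-1/2}$.*

We set $\Gamma_c(\infty)=-1$. Our main result is that no rule crosses this boundary.

**Theorem 2 (unstable phase).** *Let $0<r\le\infty$ and $\Gamma_c(r)<\Gamma<0$. There are $\varepsilon,\delta>0$, depending only on $r$ and $\Gamma$, with the following property. With probability tending to one as $N\to\infty$, uniformly over learning rules,*
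$$R(x,y)>\varepsilon$$
*for all strategies $x\in\operatorname{span}\{x(t):t\le\delta N\}$ and $y\in\operatorname{span}\{y(t):t\le\delta N\}$.*

*For $\Gamma=0$ and $r>e^{-1/2}$ the same holds among strategies of norm at most any fixed $K$, with $\varepsilon,\delta$ depending also on $K$.*

The theorem covers current play and time averages. It also covers any other guess computed from the data, since a guess can be submitted in the next round. The order $N$ is optimal, because $N$ rounds reveal both matrices and an equilibrium always exists.

On the stable side it is enough to respond with inertia. Take a solution of (3) with $\lambda\le1$. Start from $y(0)=1$ and any fixed $x(1)\in\Delta$ with $\|x(1)\|^2=q$, and set
$$\begin{aligned}y(t)&=\arg\max_{y\in\Delta}\ \Big[U_B(x(t),y)-\tfrac c2\|y-y(t-1)\|^2\Big],\\ x(t+1)&=\arg\max_{x\in\Delta}\ \Big[U_A(x,y(t))-\tfrac c2\|x-x(t)\|^2\Big].\end{aligned}\tag{4}$$
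Each player uses only his or her own payoffs. The rule is a form of approximate message passing [15, 16], in which the inertia supplies the Onsager correction.

**Theorem 3 (stable phase).** *Let $r<\infty$ and $\Gamma\le\Gamma_c(r)$. There are numbers $\varepsilon_t\to0$, independent of $N$, such that for each fixed $t\ge2$ rule (4) gives $R(x(t),y(t))\le\varepsilon_t$ with probability tending to one. If $\lambda<1$ one can take $\varepsilon_t=C\lambda^{2t}$. When $\Gamma=0$, the first assertion also holds for EWA started from zero attractions, for any $\alpha\in(0,1]$.*

The number of rounds needed to reach a small regret $\varepsilon$ therefore jumps from $O(\log(1/\varepsilon))$ to order $N$ across the boundary.

The calculation in [1] assumes that strategies have components of order one. For anticorrelated games we prove that no other equilibria exist.

**Theorem 4.** *Let $\Gamma<0$ and $0<r\le\infty$. There is $K=K(r,\Gamma)$ such that, with probability tending to one, every pair with $R(x,y)\le1$ has $\|x\|,\|y\|\le K$. In particular, in every Nash equilibrium each player uses at least $N/K^2$ moves.*

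Linear support was known for zero-sum games [17, 18], and was predicted for typical equilibria of bimatrix games in [19]. The theorem fails at $\Gamma=0$, where a pure Nash equilibrium exists with limiting probability $1-1/e$ [20]. This is why Theorem 2 has a norm restriction there.

## III. Why can no rule do better?

Until the players have explored a sizeable fraction of the $N$ dimensions, Alice's payoff vector is a Gaussian field plus a reaction to her own earlier play. A clever rule might hope to shape this reaction. But Alice can always permute her probabilities among her moves, and so can Bob. If neither gains by doing so, each reaction must be proportional to that player's present strategy. Every equilibrium within reach therefore satisfies (3), whichever rule found it.

The second obstacle is causality. The first $t$ directions that Alice explores are chosen before she sees the later parts of her field. This limits how much of her final strategy can lie in those directions. When $\lambda>1$ the limit becomes a barrier which neither player can be the first to cross. The argument is similar in spirit to overlap-gap arguments in random optimization [21].

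These results establish the unlearnability conjectured in [1], in the sense of a failure to reach equilibrium. They do not show that the resulting motion is chaotic, or determine its dimension. For $\Gamma<0$ we prove convergence in the stable phase for rule (4), and leave it open for EWA itself. Players who are given their payoff matrices in advance are outside the model.

The appendices contain the proofs. Throughout, $z$ is a standard Gaussian variable. Auxiliary symbols in Appendices A and E are local to those appendices.

## Appendix A: The stability boundary

We prove Proposition 1. For $\gamma=0$, Eqs. (3) reduce to $q=e^{r^2q}$, with $\lambda=r^2q$. A root exists exactly when $r\le e^{-1/2}$ (compare [4]). The smallest root has $\lambda\le1$, with equality only at $r=e^{-1/2}$. From now on we allow any $\gamma>0$.

### 1. Parametrization

Put $s=r\sqrt q$, $m=\ln(rc)-r\rho$, $\tau=m+sz$ and $w=rcF(\sqrt q\,z)$. Then $w+\ln w=\tau$. Let $p=w/(1+w)$ and $u=1-p$. With primes denoting $d/d\tau$, we have $w'=p$ and $p'=pu^2$. Eqs. (3) and the definition of $\lambda$ become $c=\mathbb Ew/r$ and
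$$r^2=\frac{s^2(\mathbb Ew)^2}{\mathbb Ew^2},\qquad\gamma=\frac{(\mathbb Ew)^2}{r^2\,\mathbb Ep},\qquad\lambda=\frac{s^2\,\mathbb Ep^2}{\mathbb Ew^2}.$$

Let $\mu(f)=\mathbb E[pf]/\mathbb Ep$. Variances and covariances in this appendix refer to $\mu$. Gaussian integration by parts gives
$$\operatorname{Cov}(f,z/s)=\mu(f')+\operatorname{Cov}(f,u^2).\tag{A1}$$
Since $w$ increases with $z$ and $u$ decreases, the quantities
$$V=\operatorname{Var}w,\qquad L=-\operatorname{Cov}(w,u^2),\qquad J=-\operatorname{Cov}(z/s,u^2)$$
are positive. At fixed $s$,
$$\partial_m\ln r=\frac{V}{\mu(1+w)\,\mu(w+w^2)}>0.$$
Also $\partial_m\lambda<0$. Indeed $s^2/\lambda$ is the mean of the increasing function $(1+w)^2$ under the Gaussian law of $\tau$ tilted by $p^2$, and this mean increases with $m$.

As $m$ runs over the real line, $r$ increases from $se^{-s^2/2}$ to $s$. Each level set of $r$ is thus a smooth graph $m(s)$ over $\{s:se^{-s^2/2}<r<s\}$. As $s\downarrow r$ we have $m\to\infty$, $\gamma\to\infty$ and $\lambda\to0$.

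Suppose $r\le e^{-1/2}$. The first branch of the graph ends at some $s\le1$, where $m\to-\infty$ and $\gamma\to0$. On this branch $\lambda<s^2\le1$, because $p<w$. So every $\gamma>0$ has a solution with $\lambda<1$.

Suppose now that $r>e^{-1/2}$, so that the graph covers all $s>r$. Write the Hermite expansion $w=w_0+w_1z+\tilde w$, where $\tilde w$ contains the terms of degree at least two. Then $s^2\mathbb Ep^2\ge w_1^2+2\mathbb E\tilde w^2$, so $\lambda\le1$ implies $\mathbb E\tilde w^2\le w_0^2$. Positivity of $w$ then gives $w_1\mathbb Ez_-\le2w_0$, and hence $s^2/r^2\le2+8\pi$. Thus $\lambda>1$ for large $s$.

### 2. Uniqueness of the crossing

Let a dot denote motion along the graph with $\dot s=1/s$. Then $\dot\tau=z/s-\mu(z/s)-\nu$ for some number $\nu$. By (A1),
$$(\ln\mathbb Ew)^\cdot=-\frac{\nu}{\mu(1+w)},\qquad(\ln\mathbb Ep)^\cdot=-J-\nu\mu(u^2),\qquad\tfrac12(\ln\mathbb Ew^2)^\cdot=\frac{\mu(p)-L-\nu\mu(w)}{\mu(w+w^2)}.$$
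The condition $\dot r=0$ reads
$$\frac{\nu V}{\mu(1+w)}=L+(1-\lambda)\frac{\mu(w+w^2)}{s^2}.\tag{A2}$$
In particular $\nu>0$ when $\lambda\le1$. At $\lambda=1$,
$$\tfrac12(\ln\lambda)^\cdot=\frac{L+\operatorname{Cov}(pu^2,\tau)}{s^2\mu(p)}-\frac\nu2\,\partial_m\ln\lambda.$$
The numerator equals $-\operatorname{Cov}(u^3,w)+\operatorname{Cov}(wu^3,\ln w)$. Write these covariances using two independent samples, labelled so that $w_+>w_-$. The numerator is positive because
$$(u_-^3-u_+^3)(w_+-w_-)\ge(u_-^3-u_+^3)\,w_-\ln\frac{w_+}{w_-}>(w_-u_-^3-w_+u_+^3)\ln\frac{w_+}{w_-}.$$
Every crossing of $\lambda=1$ is therefore upward. So there is exactly one, at some $s=s_c$.

### 3. Monotonicity of the correlation

By (A1), $\operatorname{Cov}(w,z/s)=\mu(p)-L$, which is positive, and $\operatorname{Var}(z/s)=s^{-2}-J$. We also have $\mu(u^2)\mu(1+w)=\mu(u)+L$. For $s\le s_c$, Eq. (A2) now gives
$$(\ln\gamma)^\cdot=J-\frac{\nu\,(1+\mu(p)-L)}{\mu(1+w)}\le J-\frac LV\,(1+\mu(p)-L).$$
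We use three inequalities.

- Cauchy–Schwarz gives $(\mu(p)-L)^2<V(s^{-2}-J)$.
- Since $(\ln p)'=u^2$ decreases, the log-density of $\mu$ has second derivative at most $-s^{-2}$. The Brascamp–Lieb inequality [22] gives $V\le s^2\mu(p^2)$.
- Jensen's inequality gives $L=\mu(u^2)\mu(1/u)-\mu(u)\ge\operatorname{Var}(u)/\mu(u)$.

Together they yield
$$JV<\operatorname{Var}u+2L\mu(p)-L^2\le L(1+\mu(p)-L).$$
So $\gamma$ decreases strictly on $(r,s_c]$. It falls from $\infty$ to its value at $s_c$, which is $\mathbb Ep^2/\mathbb Ep\in(0,1)$. Defining $-\Gamma_c(r)$ to be this value proves the proposition. ∎

## Appendix B: The effective process for an arbitrary rule

### 1. An exact representation

Fix a rule and a number of rounds $T\le N$. Gram–Schmidt gives orthonormal families $(e_t)$ and $(f_t)$, chosen in the order $e_1,f_1,e_2,\dots$, with
$$x(t)\in\operatorname{span}(e_1,\dots,e_t),\qquad y(t)\in\operatorname{span}(f_1,\dots,f_t).$$
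If a submission adds no new direction, we add an arbitrary one. We may assume that $be_t$ and $af_t$ are revealed. Let $P_t$ and $P_t'$ project onto the two spans. In this appendix $x$ and $y$ range over the spans at time $T$.

Let $\xi_{st},\xi'_{st}$ be independent $N(0,1/N)$ variables, each drawn when first used. Define
$$h_s=be_s+\gamma\sum_{t<s}\big(\langle e_s,af_t\rangle+\xi'_{st}\big)f_t,\qquad g_t=af_t+\gamma\sum_{s\le t}\big(\langle f_t,be_s\rangle+\xi_{st}\big)e_s,$$
and
$$\mathcal Gy=\sum_t\langle f_t,y\rangle g_t,\quad\mathcal G^*x=\sum_t\langle g_t,x\rangle f_t,\quad\mathcal Hx=\sum_s\langle e_s,x\rangle h_s,\quad\mathcal H^*y=\sum_s\langle h_s,y\rangle e_s.$$

**Lemma 5.** *Each $h_s$ and $g_t$ is a standard Gaussian vector, independent of everything determined before it. There are $T\times T$ matrices $M,M'$, each with independent $N(0,1/N)$ entries, such that*
$$\|ay-\mathcal Gy+\gamma\mathcal H^*y\|\le\|M\|_{\rm op}\|y\|,\qquad\|bx-\mathcal Hx+\gamma\mathcal G^*x\|\le\|M'\|_{\rm op}\|x\|.$$

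*Proof.* We use Gaussian conditioning as in [15]. Each direction is a function of earlier observations, so conditioning on the past only imposes the observed linear constraints on $(a,b)$. In any two orthonormal bases the pairs $(\langle e,af\rangle,\langle f,be\rangle)$ are independent, with the law of $(a_{ij},b_{ji})$.

Hence, given the past, the coordinates of $af_t$ are independent Gaussians. Along $e_s$ with $s\le t$, the mean is $-\gamma\langle f_t,be_s\rangle$ and the variance is $(1-\gamma^2)/N$. In the other directions the mean is zero and the variance is $1/N$. The definition of $g_t$ removes the mean and restores the variance. The same argument applies to $h_s$.

For $s\le t$ we have $\langle h_s,f_t\rangle=\langle be_s,f_t\rangle$. Therefore
$$af_t=g_t-\gamma\mathcal H^*f_t+\gamma\sum_sM_{st}e_s,$$
where $M_{st}=-\xi_{st}$ for $s\le t$ and $M_{st}=\langle h_s,f_t\rangle$ for $s>t$. The entries created at each step are independent $N(0,1/N)$ given the past, so all the entries are independent. The construction of $M'$ is the same. ∎

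### 2. Uniform estimates

For a function $F$ and a variance $q$, let $\psi(\theta)=\mathbb EF(G)F(G')$, where $G,G'$ are jointly Gaussian and centred, with variance $q$ and covariance $\theta$. The Hermite expansion writes $\psi$ as a power series in $\theta$ with nonnegative coefficients. So $\psi$ is increasing and convex on $[0,q]$. At a solution of (3),
$$\psi(q)=q,\qquad\psi'(q)=\lambda.\tag{B1}$$

**Lemma 6.** *For each $\eta\in(0,1)$ there is $\delta>0$ such that, for $T=\lfloor\delta N\rfloor$, the following hold with probability tending to one, uniformly over rules.*

1. *$\|M\|_{\rm op},\|M'\|_{\rm op}\le\eta$.*
2. *For all unit $x,y$, the empirical laws of the entries of $\mathcal Gy$ and $\mathcal Hx$ are within $\eta$ of $N(0,1)$ in the Wasserstein distance $W_2$.*
3. *For all $t\le T$, all $\|x\|,\|y\|\le1/\eta$, and all $F=F_{c,\rho}$ with $\eta\le c\le1/\eta$ and $|\rho|\le1/\eta$,*
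$$\|P_tF(\mathcal Gy)\|\le\psi(\|P'_{t-1}y\|^2)^{1/2}+\eta,\qquad\|P'_tF(\mathcal Hx)\|\le\psi(\|P_tx\|^2)^{1/2}+\eta.$$
*Here $\psi$ is taken at variance $\|y\|^2$ and $\|x\|^2$ respectively.*

*Proof.* Part 1 follows from the standard bound $\|M\|_{\rm op}\le3\sqrt\delta$, which holds with probability tending to one. Likewise we may assume $\|\mathcal G\|_{\rm op},\|\mathcal H\|_{\rm op}\le3$.

For the other parts, first fix $t,c,\rho$ and the coefficients of $y$ in the basis $(f_s)$. We use Gaussian concentration: a function of a standard Gaussian vector that is $C$-Lipschitz for $\|\cdot\|$ exceeds its mean by $\eta'$ with probability at most $e^{-N\eta'^2/2C^2}$.

The distance in part 2 is 1-Lipschitz, and its mean tends to zero. (Uniform Gaussianity of this kind is familiar from projection pursuit [23].)

For part 3, condition on the past up to the choice of $e_t$. This fixes $P_t$, while $g_t,\dots,g_T$ remain independent standard Gaussians. Let $\bar F$ be the conditional mean of $F(\mathcal Gy)$. Since $F$ is $1/c$-Lipschitz, the entries of $F(\mathcal Gy)-\bar F$ are conditionally independent and centred, with variance at most $\eta^{-4}$. Thus $\|P_t(F(\mathcal Gy)-\bar F)\|$ has conditional mean at most $\eta^{-2}\sqrt\delta$. Moreover $\mathbb E\|\bar F\|^2=\psi(\|P'_{t-1}y\|^2)$. Both norms are $\eta^{-2}$-Lipschitz functions of a standard Gaussian vector.

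For small $\delta$, each inequality therefore holds with $\eta/2$ in place of $\eta$, except with probability $e^{-c(\eta)N}$. Take a union bound over $t$ and over a net of size $C(\eta)^{T+2}$ for the coefficients and $(c,\rho)$. The total probability tends to zero if $\delta$ is small.

The inequalities extend from the net by the operator bounds, the estimates $|\partial_\rho F|\le1/c$ and $|\partial_cF|\le F/c$, and the uniform continuity of $\psi^{1/2}$ in $(\theta,q,c,\rho)$. The argument for $\mathcal H$ is the same. ∎

## Appendix C: The unstable phase

We prove Theorem 2. By Theorem 4, which is proved independently in Appendix E, it suffices to consider norms at most $K$. We claim that for some $\eta>0$ and all large $N$, the event of Lemma 6 excludes such pairs with regret at most $\eta$.

If not, there is a sequence of such outcomes and pairs $(x,y)$ with $\eta\to0$ and $N\to\infty$. We derive a contradiction, and the rest of the argument is deterministic. Put
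$$g=\mathcal Gy,\qquad h=\mathcal Hx,\qquad v=\mathcal G^*x,\qquad u=\mathcal H^*y.$$
These vectors have bounded norms. Passing to a subsequence, let $\|x\|,\|y\|,\|v\|,\|u\|$ tend to $n_x,n_y,k_x,k_y$, where $n_x,n_y\ge1$. By Lemma 5,
$$ay=g-\gamma u+o(1),\qquad bx=h-\gamma v+o(1),$$
with errors measured in norm. Until the last subsection we assume $0<\gamma<1$.

### 1. The reaction is parallel to the strategy

Choose $\tilde y$ in Bob's span with $\|\tilde y\|=\|y\|$ and $\langle v,\tilde y\rangle=\|v\|\|y\|$. By part 2 of Lemma 6, the empirical laws of $\mathcal G\tilde y$ and $g$ are within $o(1)$ in $W_2$. So some permutation of coordinates takes $\mathcal G\tilde y$ to $g+o(1)$.

Apply this permutation to $x$, and call the result $x'$. It has the same norm and entropy as $x$, and $\langle x',g\rangle=\|v\|\|y\|+o(1)$. Hence
$$\langle x',ay\rangle\ge\|v\|\|y\|-\gamma\|u\|\|x\|-o(1),\qquad\langle x,ay\rangle=\langle v,y\rangle-\gamma\langle u,x\rangle+o(1).$$
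Define the nonnegative numbers
$$D_A=\|v\|\|y\|-\langle v,y\rangle,\qquad D_B=\|u\|\|x\|-\langle u,x\rangle.$$
Alice's vanishing regret gives $D_A-\gamma D_B\le o(1)$. Bob's gives $D_B-\gamma D_A\le o(1)$. Since $\gamma<1$, both numbers tend to zero. Thus $u=(k_y/n_x)x+o(1)$ and $v=(k_x/n_y)y+o(1)$, so that
$$ay=g-c_xx+o(1),\qquad bx=h-c_yy+o(1),\qquad c_x=\frac{\gamma k_y}{n_x},\quad c_y=\frac{\gamma k_x}{n_y}.\tag{C1}$$

### 2. Fixed-point equations

Let $\Phi(x')=\langle x',g\rangle-\frac{c_x}2\|x'\|^2-H(x')/r$. By (C1) and the regret bound, every sequence $x'\in\Delta$ of bounded norm satisfies
$$\Phi(x')-\Phi(x)\le-\tfrac{c_x}2\|x'-x\|^2+o(1).\tag{C2}$$

First take $x'=1+\kappa(\tanh g-\langle\tanh g,1\rangle)$ with a small fixed $\kappa>0$. It gains order $\kappa$ in the first term of $\Phi$ and loses $O(\kappa^2)$ in the others, so $\liminf\Phi(x')>-c_x/2$. On the other hand $\Phi(x)\le\langle x,g\rangle-c_x/2$, and $\langle x,g\rangle\to k_xn_y$. Hence $k_x>0$. Likewise $k_y>0$, and so $c_x,c_y>0$.

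Next take $x'$ to be the maximizer of $\Phi$ on $\Delta$. It equals $F_{c_x,\rho_N}(g)$, with $\rho_N$ fixed by normalization. The empirical law of $g$ converges in $W_2$ to $N(0,n_y^2)$. Therefore $x'$ has bounded norm, and $\rho_N$ tends to the unique $\rho_x$ with $\mathbb EF_{c_x,\rho_x}(n_yz)=1$. Writing $F_x=F_{c_x,\rho_x}$, Eq. (C2) and its counterpart for Bob give
$$x=F_x(g)+o(1),\qquad y=F_y(h)+o(1).\tag{C3}$$
Consequently $X=F_x(n_yz)$ and $Y=F_y(n_xz)$ have mean one, and
$$\mathbb EX^2=n_x^2,\qquad\mathbb EXz=k_x,\qquad\mathbb EY^2=n_y^2,\qquad\mathbb EYz=k_y.$$

### 3. Symmetry between the players

Among nonnegative variables $Z$ of mean one, $X$ maximizes the concave functional
$$n_y\mathbb EZz-\gamma k_y(\mathbb EZ^2)^{1/2}-r^{-1}\mathbb EZ\ln Z,$$
because (2) is its first-order condition. The analogous statement holds for $Y$. Test each against the other and add. This gives
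$$(1-\gamma)(n_x-n_y)(k_x-k_y)\le0.$$
We may therefore label the players so that $n_x\ge n_y$ and $k_x\le k_y$. Suppose that one of these inequalities is strict.

The functions $\hat X=X/n_x$ and $\hat Y=Y/n_y$ have second moment one. Where they are positive,
$$\frac{d\hat X}{dz}=\frac{n_y}{(r\hat X)^{-1}+\gamma k_y},\qquad\frac{d\hat Y}{dz}=\frac{n_x}{(r\hat Y)^{-1}+\gamma k_x}.$$
At any common positive value $\hat Y$ is strictly steeper. So $\hat Y-\hat X$ changes sign exactly once, from negative to positive, at a common value $v_0>0$. Both functions are nondecreasing, and hence
$$0<\mathbb E(\hat Y-\hat X)(\hat Y+\hat X-2v_0)=2v_0\Big(\frac1{n_x}-\frac1{n_y}\Big)\le0.$$
This is impossible. Thus $n_x=n_y=\sqrt q$, $k_x=k_y$ and $F_x=F_y=F$. Gaussian integration by parts gives $\mathbb EF'(G)=k_x/\sqrt q$, so Eqs. (3) hold.

### 4. The barrier

For finite $r$, Proposition 1 now gives $\lambda>1$. For $r=\infty$, the derivative $F'$ takes only the values $0$ and $1/c$, so $\lambda=\chi/c=1/\gamma>1$.

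By (B1) there is $\theta\in(0,q)$ with $\psi(\theta)<\theta$. Combine (C3) with part 3 of Lemma 6. Far enough along the sequence, simultaneously for all $t\le T$,
$$\|P'_{t-1}y\|^2\le\theta\ \Longrightarrow\ \|P_tx\|^2\le\theta\ \Longrightarrow\ \|P'_ty\|^2\le\theta.$$
Since $P_0'y=0$, induction gives $\|x\|^2=\|P_Tx\|^2\le\theta$. This contradicts $\|x\|^2\to q$.

### 5. Uncorrelated payoffs

For $\gamma=0$ we have $ay=g$. Along a subsequence the empirical law of $(x_i,g_i)$ converges weakly to that of a pair $(X,G)$, with $G\sim N(0,n_y^2)$. The bound $\|x\|\le K$ and the $W_2$ convergence of $g$ give $\mathbb EX=1$ and $\langle x,g\rangle\to\mathbb EXG$.

For finite $r$, let Alice deviate to the strategy proportional to $e^{rg}$ with $g$ clipped to $[-B,B]$. Pass to the limit, using Fatou's lemma for the entropy, and then let $B\to\infty$. This gives
$$\mathbb EXG-r^{-1}\mathbb EX\ln X\ge rn_y^2/2.$$
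By the Gibbs variational principle, $X=e^{rG-r^2n_y^2/2}$. Fatou's lemma gives $n_x^2\ge e^{r^2n_y^2}$, and likewise $n_y^2\ge e^{r^2n_x^2}$. The smaller norm $n$ then satisfies $n^2\ge e^{r^2n^2}$, which forces $r\le e^{-1/2}$.

For $r=\infty$, the same deviations with arbitrarily large exponents earn arbitrarily large payoffs, whereas $\mathbb EXG\le K^2$. Both cases give a contradiction. ∎

## Appendix D: The stable phase

We prove Theorem 3. Here the number of rounds is fixed, and $\approx$ means equality up to $O(N^{-1/2})$ in probability, in norm for vectors. The errors in Lemma 5 are of this size.

We need empirical averages of smooth functions of $\sum_sd_sg_s$ and $\sum_sd_s'g_s$, whose derivatives grow at most exponentially. Such averages equal their Gaussian expectations up to $\approx$, uniformly over bounded $d,d'$ and bounded shifts. This holds because a class that is Lipschitz in a bounded finite-dimensional parameter, with a square-integrable constant, is Donsker [24, Example 19.7]. We may therefore use coefficients that depend on the $g_s$. The same is true of the $h_s$.

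### 1. Evolution of the strategies

We claim that
$$y(t)\approx F(\mathcal Hx(t)),\qquad x(t+1)\approx F(\mathcal Gy(t)),\qquad\|x(t)\|^2\approx\|y(t)\|^2\approx q.\tag{D1}$$
Suppose that $\|x(t)\|^2\approx q$, and that $bx(t)+cy(t-1)\approx\mathcal Hx(t)$ up to a constant vector. Both hold exactly for $t=1$.

By (4), $y(t)=F(bx(t)+cy(t-1)-\sigma)$ for a normalizing constant $\sigma$, into which we absorb the constant vector. The function $\sigma\mapsto\mathbb EF(G-\sigma)$ equals one at zero and has negative derivative, so $\sigma\approx0$. For $\gamma>0$ the function $F$ is Lipschitz, and for $\gamma=0$ the identity $bx=\mathcal Hx$ is exact. In either case $y(t)\approx F(\mathcal Hx(t))$.

Eqs. (3) and Gaussian integration by parts now give $\|y(t)\|^2\approx q$ and $\mathcal H^*y(t)\approx\chi x(t)$. By Lemma 5, $ay(t)+cx(t)\approx\mathcal Gy(t)$. This is our supposition with the players exchanged, so (D1) follows by induction.

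It follows that
$$\langle y(t),y(t+1)\rangle\approx\psi\big(\langle x(t),x(t+1)\rangle\big),\qquad\langle x(t+1),x(t+2)\rangle\approx\psi\big(\langle y(t),y(t+1)\rangle\big),$$
where arguments above $q$ are replaced by $q$. Overlaps of strategies are nonnegative. Both overlaps between rounds $t-1$ and $t$ are therefore at least $\theta_t-o(1)$, where $\theta_t$ is the $(2t-4)$-th iterate of $\psi$ at zero.

The function $\psi$ is strictly convex, since $F$ is not affine. By (B1), $\lambda\le1$ then implies $\theta_t\uparrow q$ and $q-\theta_t\le q\lambda^{2t-4}$.

### 2. Regret

Alice's largest possible gain is $r^{-1}\ln\langle e^{ray},1\rangle-U_A$. An error of size $O(N^{-1/2})$ in norm has uniformly bounded entries. By Cauchy–Schwarz it changes the exponential average by $o(1)$. So we may evaluate the gain on the Gaussian expressions above.

In round $t$ each player's payoff has the form $G-cF(G')$, where $G,G'$ have variance $q$ and covariance at least $\theta_t$. Alice's strategy is $X=F(G')$, and Bob's is $X=F(G)$. By (2) the payoff equals $r^{-1}\ln X+\rho+Z$. For Alice $Z=G-G'$, and for Bob $Z=c(F(G)-F(G'))$. In both cases $|Z|\le|G-G'|$.

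Up to $o(1)$, the gain is therefore
$$r^{-1}\ln\mathbb EXe^{rZ}-\mathbb EXZ\le r^{-1}\mathbb EX(e^{rZ}-1-rZ)\le C\,\mathbb E(G-G')^2\le2C(q-\theta_t).\tag{D2}$$
The middle inequality uses Cauchy–Schwarz and Gaussian moments. This proves the assertions about rule (4).

### 3. EWA with uncorrelated payoffs

Here $x(t)\propto\exp(r\mathcal G\bar y(t))$, where $\bar y(t)=\alpha\sum_{s<t}(1-\alpha)^{t-1-s}y(s)$. By induction, $\langle x(t),x(t')\rangle$ and $\langle y(t),y(t')\rangle$ converge in probability to
$$C(t,t')=\exp\big(r^2\bar C(t,t')\big),$$
where $\bar C$ is the same discounted sum of $C$ taken in both arguments.

Let $q$ be the smallest root of $q=e^{r^2q}$. The weights sum to at most one, so $C\le q$ by induction. The lower limit $l$ of $C$ as $t,t'\to\infty$ satisfies $l\ge e^{r^2l}$, so $l\ge q$. Hence $C\to q$.

The limiting variance of $Z=\mathcal G(y(t)-\bar y(t))$ thus tends to zero. The estimate (D2) shows that the regret does too. ∎

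## Appendix E: Absence of concentrated equilibria

We prove Theorem 4. Fix
$$J=\big\lceil16\gamma^{-4}(3+\log_2(1/\gamma))\big\rceil,\qquad\kappa_0=\gamma2^{-J},\qquad0<\eta<\gamma\kappa_0/48.$$
The constant $K$ will be large in terms of these and $r$. For $K\le n\le\sqrt N$ write $\Lambda=\ln n^2$ and $w=\sqrt{2\Lambda}$.

The first two subsections establish events whose probability tends to one. On these events we bound a weighted sum of payoffs from below and from above, and obtain a contradiction.

### 1. Good replies exist

We show that for all such $n$, and all $y\in\Delta$ with $\|y\|\le n$, there is $x^*\in\Delta$ with
$$\|x^*\|\le n,\qquad\langle x^*,ay\rangle\ge w\|y\|-\eta nw.\tag{E1}$$
The same statement holds for Bob.

We use Gordon's min-max inequality [25], applied to zero-sum games in [26]. For compact sets of $x$ and $y$, a continuous function $\phi$, and independent standard Gaussian vectors $g,h$, it states that
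$$\mathbb P\Big(\min_y\max_x[\langle x,ay\rangle+\phi]<l\Big)\le2\,\mathbb P\Big(\min_y\max_x\big[\|y\|\langle g,x\rangle+\|x\|\langle h,y\rangle+\phi\big]\le l\Big).$$
Put $\eta'=\eta/16$ and $\phi=-(1-\eta')w\|y\|$. Let $x$ range over the strategies that are uniform on $k=\lceil N/(\eta'n)^2\rceil$ moves. These have norm at most $\eta'n$.

For large $K$, the number of entries of $g$ above $(1-\eta')w$ is binomial with mean at least $Nn^{-2+2\eta'}\ge2k$. So it is at least $k$, except with probability $e^{-N^{\eta'}/8}$.

Next, $-\langle h,y\rangle\le w+n\|(-h-w)_+\|$, and the last norm has mean at most $1/n$. By concentration, $-\langle h,y\rangle\le2w$ for all admissible $y$, except with probability $e^{-N\Lambda/2n^2}\le N^{-1/2}$.

Outside these exceptions the auxiliary min-max is at least $-2\eta'nw$. Taking $l=-3\eta'nw$ gives (E1) for this $n$, with error $4\eta'nw$. A union bound covers the $O(\ln N)$ values $n=2^{-j}\sqrt N$. Rounding any other $n$ up to one of them multiplies the error by at most four.

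### 2. A bound for all subgames

For $N\times N$ matrices $D,D'$ define
$$Y=\frac1N\sum_{ij}(D_{ij}a_{ij}+D'_{ij}b_{ji}),\qquad V=\operatorname{Av}\big(D_{ij}^2+D_{ij}'^2-2\gamma D_{ij}D'_{ij}\big),$$
where $\operatorname{Av}=N^{-2}\sum_{ij}$. Then $Y$ has variance $V/N$. Let $\|D\|_*$ be the sum of the singular values divided by $N$, so that $\|uv^{\mathsf T}\|_*=\|u\|\|v\|$.

Consider sets $S,S'$ with $|S|+|S'|=k=pN$, and matrices supported on $S\times S'$ with $\|D\|_*,\|D'\|_*\le3\sqrt p/\kappa_0$. We show that, simultaneously for all of them and all $n$,
$$Y\le\frac{9p}{\kappa_0}+\frac w2\Big[V+\eta p+\frac{1+\eta}{\Lambda}\,p\ln\frac{2e}p\Big].\tag{E2}$$

The relevant blocks of $a$ and $b$ have expected operator norm at most $\sqrt{2p}$. For fixed $S,S'$, the supremum of $Y$ thus has mean at most $9p/\kappa_0$. Restrict it to $V\le v$. By Gaussian concentration it exceeds
$$9p/\kappa_0+\sqrt{2v(1+\eta)p\ln(2e/p)}$$
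with probability at most $(p/2e)^{(1+\eta)k}$.

Since $V\le36p/\kappa_0^2$, a bounded number of multiples $v$ of $\eta p$ suffices. There are at most $(2e/p)^k$ pairs of sets, and $\sum_{k=1}^{2N}(k/2eN)^{\eta k}\to0$. A union bound and the inequality $\sqrt{2AB}\le\frac w2(A+B/\Lambda)$ give (E2).

### 3. Choice of weights

Suppose now that $R(x,y)\le1$ and $n=\max(\|x\|,\|y\|)\ge K$. Put
$$\xi=\frac{x}{\|x\|},\qquad\zeta=\frac{y}{\|y\|},\qquad m=\langle\xi+\zeta,1\rangle=\frac1{\|x\|}+\frac1{\|y\|}.$$
For $\kappa\in\{\gamma2^{-j}:0\le j<J\}$ define
$$\sigma_2=\frac8{\gamma^3m},\qquad\sigma_1=\kappa\sigma_2,\qquad f(s)=\max\{\min(s,\sigma_1),\kappa s\}.$$
The function $f$ is nondecreasing, $f(s)/s$ is nonincreasing, and $\kappa s\le f(s)\le s$.

For each pair $(i,j)$ let $s=\max(\xi_i,\zeta_j)$ and $s'=\min(\xi_i,\zeta_j)$. Set
$$I_{ij}=f(s)\,ss'\,(B-2\gamma),\qquad B=\frac{s'\,(f(s)-f(s'))}{s\,f(s')}\le1,$$
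with $I_{ij}=0$ if $s'=0$. We claim that for some $\kappa$,
$$\operatorname{Av}I\le-\gamma\kappa_0m/4.\tag{E3}$$

If $s>\sigma_1/\gamma$ and $s'<\gamma\sigma_2$, then $B\le\gamma$. Indeed $B\le f(s)/s\le\gamma$ when $s'\le\sigma_1$, and $B\le s'/\sigma_2$ otherwise. Also
$$\operatorname{Av}s^2s'\ge\tfrac12\operatorname{Av}(\xi_i^2\zeta_j+\xi_i\zeta_j^2)=m/2.$$
Therefore
$$\operatorname{Av}I\le-\frac{\gamma\kappa m}2+\operatorname{Av}\Big[f(s)\,ss'\big(\mathbf 1_{s'\ge\gamma\sigma_2}+\mathbf 1_{s\le\sigma_1/\gamma}\big)\Big].$$

On the first exceptional set, $f(s)ss'\le\kappa\xi_i^2\zeta_j^2/(\gamma^2\sigma_2)$. Its contribution is at most $\gamma\kappa m/8$.

On the second, $f(s)ss'=\sigma_1\xi_i\zeta_j\min(s/\sigma_1,1)$. For any fixed $s$, the sum of $\min(s/\sigma_1,1)\mathbf 1_{s\le\sigma_1/\gamma}$ over the $J$ values of $\kappa$ is at most $3+\log_2(1/\gamma)$. Since $\operatorname{Av}\xi_i\zeta_j\le m^2/4$, some $\kappa$ makes this contribution at most
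$$\frac{\sigma_1m^2\,(3+\log_2(1/\gamma))}{4J}\le\frac{\gamma\kappa m}8.$$
This proves (E3). Fix this $\kappa$, and put
$$\mu=f(\xi),\qquad\nu=f(\zeta),\qquad m_f=\langle\mu+\nu,1\rangle\le m,\qquad W=\langle\mu,a\zeta\rangle+\langle\nu,b\xi\rangle.$$

### 4. Lower bound on $W$

Let $\varphi=\|x\|\mu$, so that $0\le\varphi\le x$. Alice can deviate to $x-\varphi+\langle\varphi,1\rangle x^*$, which has norm at most $2n$. Her regret is at most one, so
$$\langle\varphi,ay\rangle\ge\langle\varphi,1\rangle\langle x^*,ay\rangle-1-r^{-1}\ln(4n^2)\ge\langle\varphi,1\rangle w\|y\|-2\eta nw$$
for large $K$. Divide by $\|x\|\|y\|$, note that $n/(\|x\|\|y\|)\le m$, and add Bob's inequality. The result is
$$W\ge wm_f-4\eta wm.\tag{E4}$$

### 5. Upper bound on $W$

We apply (E2) to a nested family of subgames, as in first-moment bounds for the generalized random energy model [27]. For $\theta>0$ let
$$S_\theta=\{i:\mu_i>\theta\},\qquad S'_\theta=\{j:\nu_j>\theta\},\qquad p_\theta=(|S_\theta|+|S'_\theta|)/N.$$
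Let $D^\theta$ and $D'^\theta$ be the restrictions to $S_\theta\times S'_\theta$ of
$$D_{ij}=\frac{\mu_i\zeta_j}{\min(\mu_i,\nu_j)},\qquad D'_{ij}=\frac{\xi_i\nu_j}{\min(\mu_i,\nu_j)}.$$

To check the norm condition, write
$$D_{ij}=\zeta_j+\frac{\zeta_j}{\nu_j}\mu_i-\frac{\zeta_j}{\nu_j}\int_0^\infty\mathbf 1_{\mu_i>\tau}\mathbf 1_{\nu_j>\tau}\,d\tau.$$
We have $\zeta_j/\nu_j\le1/\kappa_0$ and $\|\mu\|,\|\nu\|\le1$. After restriction, the first two terms have rank one and $\|\cdot\|_*$-norm at most $\sqrt{p_\theta}/\kappa_0$. The third is an integral of rank-one terms. Its norm is at most
$$\frac{\langle\mu,\mathbf 1_{S_\theta}\rangle+\langle\nu,\mathbf 1_{S'_\theta}\rangle}{2\kappa_0}\le\frac{\sqrt{p_\theta}}{\kappa_0}.$$
The same bounds hold for $D'$, so (E2) applies for every $\theta$.

Let $Y_\theta$ and $V_\theta$ be the corresponding values of $Y$ and $V$. Integration over $\theta$ multiplies entry $(i,j)$ by $\min(\mu_i,\nu_j)=f(s')$. Hence $\int Y_\theta\,d\theta=W$. Also $\int p_\theta\,d\theta=m_f$, and
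$$\int V_\theta\,d\theta=\operatorname{Av}\Big[\frac{f(s)^2s'^2}{f(s')}+s^2f(s')-2\gamma f(s)ss'\Big]=m_f+\operatorname{Av}I.$$
The last step uses $m_f=\operatorname{Av}[f(s)s'^2+f(s')s^2]$. Terms with $s'=0$ vanish throughout.

Finally, the function $p\ln(2e/(pn^2))$ increases up to $p=2/n^2$, where it attains its maximum $2/n^2$. Chebyshev's inequality gives $p_\theta\le2/\theta^2$. Splitting the integral at $\theta=n$ yields
$$\int p_\theta\ln\frac{2e}{p_\theta}\,d\theta\le\Lambda m_f+\frac8n\le\Lambda m_f+4m.$$
For large $K$, the integral of (E2) is therefore
$$W\le wm_f+\tfrac w2\operatorname{Av}I+2\eta wm.$$
Together with (E4) this gives $\operatorname{Av}I\ge-12\eta m$. Since $\eta<\gamma\kappa_0/48$, this contradicts (E3). Hence $\|x\|,\|y\|<K$.

The bound on the support follows from $1=\langle x,1\rangle\le\|x\|\,(|\operatorname{supp}x|/N)^{1/2}$. ∎
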